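\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathfrak P}

\begin{document}
\title[Bernoulli-Carlitz numbers of global function fields]{Non-vanishing of Bernoulli-Carlitz Numbers over Global Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angl\`es, Ngo Dac and Tavares Ribeiro proved that, for fixed $N\geq 2$ with $N\equiv 1\pmod{q-1}$, the Bernoulli-Carlitz number $BC_{q^d-N}$ is non-zero modulo every prime of $\FF_q[\theta]$ of large degree $d$. We extend this to rank one Drinfeld modules over global function fields. If $q\geq 3$ and the field has a place of degree one, the statement holds for all $N$, except over exactly one ring, defined over $\FF_4$. For an arbitrary function field it holds for a set of $N$ of density one. For $\FF_q[\theta]$ we also give a smaller bound on $d$, and we show that it is attained for every prime $q$.
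\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix an odd integer $k\geq 3$. The theory of finite multiple zeta values of M. Kaneko and D. Zagier predicts that the Bernoulli number $B_{p-k}$ is non-zero modulo $p$ for infinitely many primes $p$. This paper deals with the corresponding question for function fields.

Let $q=p^f$ be a prime power, and let $\ell_q(n)$ be the sum of the base $q$ digits of $n$. Throughout, $N$ is an integer such that
$$N\geq 2,\qquad N\equiv 1\pmod{q-1}.$$
L. Carlitz (\cite{CAR}) attached to $\FF_q[\theta]$ numbers $BC_n\in\FF_q(\theta)$, whose prime divisors are related to class modules by L. Taelman's Herbrand-Ribet theorem (\cite{TAE}). B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro settled a conjecture of \cite{AP} by showing (\cite{ANT}, Theorem 1.1) that, for a prime $P$ of degree $d$ with $q^d>N$:
\begin{equation}\label{eqANT}
d\geq \frac{\ell_q(N)-1}{q-1}\,N\quad\Longrightarrow\quad BC_{q^d-N}\not\equiv 0\pmod P.
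\end{equation}

This statement makes sense for every global function field $K$. Let $\FF_q$ be the constant field of $K$, let $\infty$ be a place of degree $d_\infty$, let $A$ be the ring of functions regular away from $\infty$, and put $h=\#{\rm Pic}(A)$. Let $\phi$ be a Hayes module, that is, a sign-normalized Drinfeld $A$-module of rank one. It is defined over the integral closure $O_H$ of $A$ in the narrow Hilbert class field $H$. We define $b_n\in H$ by
$$\frac{z}{\exp_\phi(z)}=\sum_{n\geq 0}b_nz^n.$$
Let $\PP$ be a prime of $O_H$, and write $d=d(\PP)$ for the degree of $\PP\cap A$. Then $b_n$ is $\PP$-integral for $n\leq q^d-2$. For $A=\FF_q[\theta]$ we have $b_n=BC_n/\Pi(n)$, and the Carlitz factorial $\Pi(n)$ is a unit at $\PP$ in this range. Our main result is the following.

\begin{theorem}\label{TheoremMain}
There is a constant $c\geq 1$, depending only on $A$, such that each $N$ satisfies exactly one of the following assertions:
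\begin{itemize}
\item[(a)] $b_{q^d-N}\not\equiv 0\pmod{\PP}$ for every $\PP$ with $\displaystyle d\geq h\Big(\frac{\ell_q(N)-1}{q-1}+c\Big)N$;
\item[(b)] $b_{q^d-N}\equiv 0\pmod{\PP}$ for every $\PP$ with $q^d\geq N$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[1)] If $A$ has a prime of degree one, then {\rm (a)} holds for all $N$.
\item[2)] If $d_\infty=1$ and $q\geq 3$, then {\rm (a)} holds for all $N$, unless
$$A\simeq\FF_4[x,y]/(y^2+y+x^3+\alpha),\qquad \alpha\in\FF_4\setminus\FF_2.$$
For this ring, {\rm (b)} holds for infinitely many $N$.
\item[3)] For every $A$, the $N$ satisfying {\rm (a)} have density one among the positive integers congruent to $1$ modulo $q-1$.
\end{itemize}
\end{theorem}

Thus, for $q\geq 3$, the theorem of \cite{ANT} extends to every curve with a rational point and every choice of $\infty$, with a single exception. For the exceptional ring, even the analogue of the prediction of Kaneko and Zagier is false. There is also a counterexample over $\FF_2$, of genus $2$ (Section \ref{SectionExamples}).

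The proof of \eqref{eqANT} uses a polynomial $B_N(t,\theta)$ which comes from Pellarin's $L$-series. We work instead with a derivation $\partial$ of $K$ and with the sum
$$\beta_N=-a^{N-1}\sum_{\phi_a(\lambda)=0,\ \lambda\neq 0}\frac{(\partial\lambda)^N}{\lambda},$$
which does not depend on $a\in A$ when $\deg a$ is large. It is an algebraic counterpart of the series $\sum (a')^N/a$ in the appendix of \cite{ANT}. We prove a congruence between $\beta_N$ and the $b_n$ at every prime, large or small (Proposition \ref{PropCongruence}). It shows that (a) is equivalent to $\beta_N\neq 0$, and that a single prime can certify this. Assertions 1) and 3) follow. For $\FF_q[\theta]$, the idea of using a prime of degree one is already in \cite{ANT}. For assertion 2) we find a place of $H$ above $\infty$ at which one term of $\beta_N$ dominates, using the Riemann hypothesis for $K$ and a theorem of J. Sheats (\cite{SHE}).

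We now return to $A=\FF_q[\theta]$. Suppose that $\ell_q(N)=q+r(q-1)$ with $r\geq 0$, the case $\ell_q(N)=1$ being classical. Put $\Lambda=\deg B_N(\theta,\theta)\leq rN$. J. Luo and S. Hu (\cite{LH}, Theorem 1.2 and Corollary 8.3) recently determined $\Lambda$ and proved that the primes $P$ with $q^d>N$ which divide $BC_{q^d-N}$ have total degree at most $\Lambda-qr$. They also use the affine substitutions of $\theta$ to sharpen the resulting bound on $d$, for instance when $d$ is prime to $q(q-1)$. The inequality below is obtained along the same lines, and we show that it is attained.

\begin{theorem}\label{TheoremCarlitz}
Let $P$ be a prime of $\FF_q[\theta]$ of degree $d$, with $q^d>N$. If $BC_{q^d-N}\equiv 0\pmod P$, then
$$d\leq \frac{\max\{p,(q-1)/f\}}{q(q-1)}\,(\Lambda-qr).$$
In particular $BC_{q^d-N}\not\equiv 0\pmod P$ if $d\geq \frac{\ell_q(N)-q}{(q-1)^2}N$. For every prime $q=p$, equality occurs with $N=p^3-p+1$ and $d=p^2$.
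\end{theorem}

We do not know whether the order of magnitude $\ell_q(N)N$ is optimal for a fixed $A$. Theorem \ref{TheoremMain} also leaves the following cases open.

\begin{problem}
Determine the $N$ satisfying {\rm (b)} when $K$ has no place of degree one, and when $q=2$ and $\infty$ is the only such place.
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{TheoremMain}: the finite places}

\subsection{Notation}
Let $g$ be the genus of $K$, let $K_\infty$ be the completion of $K$ at $\infty$, and let $\mathbb C_\infty$ be the completion of an algebraic closure of $K_\infty$. We put $\deg=-d_\infty v_\infty$ on $\mathbb C_\infty$, so that $\deg a=\dim_{\FF_q}A/aA$ for $a\in A\setminus\{0\}$. A sum of non-negative integers is \emph{carry-free} if it involves no carry in base $p$.

We write $F\{\tau\}$ for the twisted polynomials over a field $F\supset\FF_q$, with $\tau x=x^q\tau$. If $F$ is perfect, this ring embeds in the skew field $F((\tau^{-1}))$. We write $u_0$ for the constant term of $u\in F\{\tau\}$.

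Fix a sign function and put $\Gamma={\rm Gal}(H/K)$. We use the following results of D. Hayes (\cite{HAY2}; \cite{GOS}, chapter 7).
\begin{itemize}
\item The extension $H/K$ is abelian and unramified at all primes of $A$. For $a\neq 0$, the element $\phi_a=\sum_i\phi_{a,i}\tau^i$ lies in $O_H\{\tau\}$, has degree $\deg a$, and has a root of unity as leading coefficient.
\item The group $\Gamma$ permutes the Hayes modules simply transitively. Each of the $h$ isomorphism classes of rank one Drinfeld modules over $\mathbb C_\infty$ contains $[H:K]/h$ Hayes modules.
\item Let $P$ be a prime of $A$ of degree $d$, with Frobenius element $\sigma_P\in\Gamma$. There is a monic isogeny $\phi_P\in O_H\{\tau\}$ of degree $d$ in $\tau$ from $\phi$ to $\sigma_P\phi$. Its constant term $\psi$ satisfies $\psi O_H=PO_H$.
\end{itemize}

Write $\exp_\phi=\sum\gamma_i\tau^i$ and $\log_\phi=\sum l_i\tau^i$. For $a\in A$ we have:
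\begin{equation}\label{eqExp}
(a^{q^i}-a)\gamma_i=\sum_{k=1}^i\phi_{a,k}\gamma_{i-k}^{q^k}.
\end{equation}
Let $\PP$ lie above $P$, and take for $a$ a generator of the field $A/P$ over $\FF_q$. We see that $\gamma_i$, and hence $l_i$, is $\PP$-integral for $i<d$. So is $b_n$ for $n\leq q^d-2$. Write $\phi_P=\sum c_i\tau^i$. The identity $\log_{\sigma_P\phi}\phi_P=\psi\log_\phi$ gives $\psi l_i=c_i+\sum_{k=1}^i\sigma_P(l_k)c_{i-k}^{q^k}$. By induction, $c_i\equiv\psi l_i\pmod{\PP^2}$ for $i<d$. Thus:
\begin{equation}\label{eqPhiP}
\phi_P=\tau^d+\psi S,\qquad S_0=1,\qquad S\equiv\sum_{i<d}l_i\tau^i\pmod{\PP}.
\end{equation}

Fix a non-zero derivation $\partial$ of $K$ with $\partial A\subset A$. It extends uniquely to the separable closure of $K$, where it commutes with the Galois action. Since $O_H$ is \'etale over $A$, we have $\partial O_H\subset O_H$. Two such derivations differ by a factor in $K^\times$. For a given $\PP$, one can choose $\partial$ so that $\partial\psi$ is a unit at $\PP$, because $\psi$ is a uniformizer there.

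\subsection{The polynomial $G_N$}
Write $N=\sum_{i=1}^sq^{e_i}$ with $s=\ell_q(N)$. Let $G_N$ be the coefficient of $w$ in $(\sum_{j\geq 1}X_jw^{q^{-j}})^N$, computed in characteristic $p$. Then:
\begin{equation}\label{eqG1}
G_N=\sum_{q^{-k_1}+\cdots+q^{-k_s}=1}\ \prod_{i=1}^sX_{e_i+k_i}^{q^{e_i}}.
\end{equation}
In each term, the $k_i$ are the depths of the $s$ leaves of a rooted tree whose internal vertices all have $q$ children. Such a tree has $\frac{s-1}{q-1}$ internal vertices, so that
\begin{equation}\label{eqDepth}
0\leq k_i\leq\frac{s-1}{q-1}.
\end{equation}
In particular $G_N$ is a polynomial. Sums over the same index set occur in the formulas of H. H. Le and T. Ngo Dac (\cite{LN}) for zeta values over $\FF_q[\theta]$.

Let $\mathcal C(N)$ be the set of carry-free decompositions $N=\sum_{j\geq 1}N_j$ such that $\sum N_jq^{-j}=1$. By the theorem of Lucas:
\begin{equation}\label{eqG2}
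G_N=\sum_{(N_j)\in\mathcal C(N)}\frac{N!}{\prod_jN_j!}\prod_jX_j^{N_j},
\end{equation}
and all these coefficients are non-zero in $\FF_p$. For $M=\sum_{j\geq 1}m_j\tau^{-j}$, we set $G_N(M)=G_N(m_1,m_2,\ldots)$. For scalars $x,y$, we get $G_N(xMy)=x^Ny\,G_N(M)$.

\begin{lemma}\label{LemmaRoots}
Let $F$ be algebraically closed, and let $u,\delta\in F\{\tau\}$ with $u_0\neq 0$ and $\deg_\tau\delta<\deg_\tau u$. Then:
$$G_N(\delta u^{-1})=\frac{1}{u_0}\sum_{u(\lambda)=0,\ \lambda\neq 0}\frac{\delta(\lambda)^N}{\lambda}.$$
\end{lemma}
\begin{proof}
The form $\delta(X)^NdX/(Xu(X))$ is regular at $0$, since $N\geq 2$. The right-hand side is the sum of its residues at finite points. It is therefore the constant term of the expansion of $\delta(X)^N/u(X)$ in descending powers of $X$.

Put $n=\deg_\tau u$. Let $M_J$ be the series $\delta u^{-1}$ truncated after the term in $\tau^{-J}$, where $J$ is large. Then $\varepsilon=\delta-M_Ju$ is a Laurent polynomial in $\tau$ of degree $<n-J$. In $F((X^{-1/q^J}))$ we have
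$$\frac{\delta(X)^N}{u(X)}=\frac{\big(M_J(u(X))+\varepsilon(X)\big)^N}{u(X)}.$$
Expanding, we get a linear combination of terms $u(X)^{\alpha-1}X^{\alpha'}$, where $\alpha$ is a sum of at most $N$ negative powers of $q$ and $0\leq\alpha'\leq Nq^{n-J}$. The terms with $\alpha'=0$ are those coming from $M_J(u(X))^N$. Hence the terms with $(\alpha,\alpha')=(1,0)$ add up to $G_N(\delta u^{-1})$.

Any other term with $\alpha\geq 1$ involves only positive powers of $X$. If $\alpha<1$, then $\alpha\leq 1-q^{-N}$, because the base $q$ digits of $\alpha$ have sum at most $N$. The term then has degree at most $q^n(Nq^{-J}-q^{-N})$, which is negative for large $J$. In both cases its constant term is zero.
\end{proof}

\subsection{The element $\beta_N$}
We let $\partial$ act on the coefficients of $H\{\tau\}$. Since it kills $q$th powers, we have $\partial(uv)=(\partial u)v+u_0\,\partial v$. So $a\mapsto\partial\phi_a$ satisfies the derivation rule used in the de Rham theory of Drinfeld modules (\cite{GEK}). It becomes inner once negative powers of $\tau$ are allowed.

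\begin{lemma}\label{LemmaM}
For each Hayes module $\phi$ there is a series $M_\phi=\sum_{j\geq 1}m_j\tau^{-j}$, with coefficients integral over $A$, which has the following properties.
\begin{itemize}
\item[1)] If $u\in H\{\tau\}$ is an isogeny from $\phi$ to a Hayes module $\phi'$, then $\partial u=M_{\phi'}u-u_0M_\phi$. In particular $\partial\phi_a=M_\phi\phi_a-aM_\phi$ for all $a\in A$.
\item[2)] The sequence $\deg m_j-j$ is bounded above.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\theta\in A$ of degree $n\geq 1$. The leading coefficient of $\phi_\theta$ is a root of unity. Hence $\deg_\tau\partial\phi_\theta<n$, and $\phi_\theta^{-1}$ has coefficients in the perfect closure of $O_H$. We set
$$M_\phi=\sum_{k\geq 0}\theta^k(\partial\phi_\theta)\phi_\theta^{-k-1},$$
so that $M_\phi\phi_\theta-\theta M_\phi=\partial\phi_\theta$.

1) Applying $\partial$ to $u\phi_\theta=\phi'_\theta u$, we get:
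\begin{align*}
(\partial u)\phi_\theta-\theta\,\partial u&=(\partial\phi'_\theta)u-u_0\,\partial\phi_\theta\\
&=(M_{\phi'}u-u_0M_\phi)\phi_\theta-\theta(M_{\phi'}u-u_0M_\phi).
\end{align*}
Thus $\Delta=\partial u-M_{\phi'}u+u_0M_\phi$ satisfies $\Delta\phi_\theta=\theta\Delta$. Comparing degrees in $\tau$ gives $\Delta=0$.

2) For $j\geq 1$, the coefficient of $\tau^{-j}$ in $M_\phi\phi_\theta-\theta M_\phi$ vanishes:
$$\theta m_j=\sum_{i=0}^nm_{j+i}\,\phi_{\theta,i}^{q^{-j-i}}.$$
Put $\mu_k=\max_{j\leq k}(\deg m_j-j)$ and $C=\max_i\deg\phi_{\theta,i}$. Since $\deg\phi_{\theta,n}=0$, we get $\mu_{j+n}\leq\mu_{j+n-1}+Cq^{-j}$. So $\mu_k$ is bounded above.
\end{proof}

We define
$$\beta_N=\beta_N(\phi)=G_N(M_\phi).$$
The series $M_\phi-(\partial\phi_a)\phi_a^{-1}=aM_\phi\phi_a^{-1}$ has degree $<-\deg a$ in $\tau$. Also, $\phi_a(\lambda)=0$ implies $(\partial\phi_a)(\lambda)=-a\,\partial\lambda$, and $(-1)^N=-1$ in $\FF_q$. By Lemma \ref{LemmaRoots}, for $\deg a$ large enough:
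\begin{equation}\label{eqTorsion}
\beta_N=-a^{N-1}\sum_{\phi_a(\lambda)=0,\ \lambda\neq 0}\frac{(\partial\lambda)^N}{\lambda}.
\end{equation}
Hence $\beta_N\in H$, and so $\beta_N\in O_H$. Moreover $\beta_N(\sigma\phi)=\sigma\beta_N(\phi)$ for $\sigma\in\Gamma$. Whether $\beta_N$ vanishes therefore depends neither on $\phi$ nor on $\partial$.

\subsection{A congruence at every prime}
For $A=\FF_q[\theta]$, the factor $\partial\psi$ below is the derivative $P'$. Its role as a period modulo $P$ was brought out by F. Pellarin and R. Perkins (\cite{PP}).

\begin{proposition}\label{PropCongruence}
Let $P$ be any prime of $A$, of degree $d$, and let $\PP$ lie above $P$. Put $k=\lfloor\frac{N-2}{q^d-1}\rfloor$. Let $n\in\{0,\ldots,q^d-2\}$ be congruent to $1-N$ modulo $q^d-1$. Then:
$$\sigma_P(\beta_N)\equiv(\partial\psi)^N(-\psi)^k\,b_n\pmod{\PP^{k+1}}.$$
\end{proposition}
\begin{proof}
Note that $N+n-q^d=k(q^d-1)$. We work in an algebraic closure of the completion $H_{\PP}$. Choose $\varpi$ with $\varpi^{q^d-1}=-\psi$, and normalize the valuation $v$ by $v(\varpi)=1$. Let $\mathfrak a$ be the ideal $\{x: v(x)>q^d-2\}$ of the valuation ring; it contains $\psi$. With $S$ as in \eqref{eqPhiP}, set
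$$\rho=\varpi^{-1}S\varpi,\qquad u=\varpi^{-q^d}\phi_P\,\varpi=\tau^d-\rho,\qquad \widetilde M=\varpi^{-1}M_{\sigma_P\phi}\,\varpi^{q^d}.$$
Lemma \ref{LemmaM}, applied to the isogeny $\phi_P$, gives:
$$\widetilde Mu=(\partial\psi)\rho+\psi\,\varpi^{-1}(\partial S+M_\phi)\varpi.$$
The last term has coefficients in $\mathfrak a$, since $v(\psi\varpi^{q^i-1})>q^d-2$ for all $i\in\mathbb Z$. As $u$ is monic with integral coefficients, $u^{-1}$ has integral coefficients. Hence $\widetilde M\equiv(\partial\psi)\rho u^{-1}$ modulo $\mathfrak a$, coefficient by coefficient. We apply $G_N$ and use Lemma \ref{LemmaRoots}, with $u_0=-1$:
\begin{equation}\label{eqLocal}
\varpi^{q^d-N}\sigma_P(\beta_N)\equiv-(\partial\psi)^N\sum_{u(\lambda)=0,\ \lambda\neq 0}\frac{\rho(\lambda)^N}{\lambda}\pmod{\mathfrak a}.
\end{equation}

We have $u\equiv\tau^d-1\pmod\varpi$. By Hensel's lemma, the non-zero roots $\lambda$ of $u$ correspond bijectively to the $\zeta\in\FF_{q^d}^\times$, with $\lambda\equiv\zeta\pmod\varpi$. Then $\rho(\lambda)=\lambda^{q^d}\equiv\zeta\pmod\psi$. By \eqref{eqPhiP}, $\rho$ is congruent modulo $\psi$ to $\sum_{i<d}l_i\varpi^{q^i-1}\tau^i$. The inverse of this operator modulo $\psi$ is $\sum_{i<d}\gamma_i\varpi^{q^i-1}\tau^i$. Therefore:
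$$\lambda\equiv\sum_{i<d}\gamma_i\varpi^{q^i-1}\zeta^{q^i},\qquad\frac{\zeta}{\lambda}\equiv\sum_{i=0}^{q^d-2}b_i\varpi^i\zeta^i\pmod\psi.$$
So the sum in \eqref{eqLocal} is congruent to $\sum_ib_i\varpi^i\sum_\zeta\zeta^{N-1+i}=-b_n\varpi^n$. Multiplying \eqref{eqLocal} by $\varpi^{N-q^d}$, we get
$$v\big(\sigma_P(\beta_N)-(\partial\psi)^N(-\psi)^kb_n\big)>N-2\geq k\,v(\psi).$$
The element on the left lies in $H$, and the Proposition follows.
\end{proof}

\begin{corollary}\label{CorollaryZero}
Suppose that $\beta_N=0$. Then $b_n\equiv 0\pmod{\PP}$ for every $\PP$, with $n$ as in Proposition \ref{PropCongruence}. In particular {\rm (b)} holds, and $A$ has no prime of degree one.
\end{corollary}
\begin{proof}
For the first assertion, choose $\partial$ so that $\partial\psi$ is a unit at $\PP$. If $q^d\geq N$, then $n=q^d-N$, which gives (b). If $d=1$, then $n=0$, whereas $b_0=1$.
\end{proof}

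\subsection{Degree estimates}
In this paragraph all constants depend only on $A$, $\partial$ and the sign function. There are only finitely many sign functions. By Weil's theorem, the primes of $A$ of degree $e$ have total degree $q^e+O(q^{e/2})$.

\begin{proposition}\label{PropBound}
There is a constant $c\geq 1$ such that {\rm (a)} holds whenever $\beta_N\neq 0$.
\end{proposition}
\begin{proof}
Recall that $\sigma_P$ fixes the primes above $P$. By Proposition \ref{PropCongruence}, $\beta_N$ is divisible by the ideal
$$\mathfrak f_N=\prod_QQ^{\lfloor(N-2)/(q^{\deg Q}-1)\rfloor},$$
where $Q$ runs through the primes of $A$. We have:
$$\deg\mathfrak f_N\geq\sum_{1\leq e\leq\log_qN}\big(q^e+O(q^{e/2})\big)(Nq^{-e}-2)=N\log_qN+O(N).$$
On the other hand, \eqref{eqG1}, \eqref{eqDepth} and Lemma \ref{LemmaM} give, for every $\sigma\in\Gamma$:
$$\deg\sigma\beta_N\leq\Big(\log_qN+\frac{s-1}{q-1}+O(1)\Big)N.$$
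Put $\mathfrak b=\beta_N\mathfrak f_N^{-1}O_H$. Taking norms, we find $c\geq 1$ such that
\begin{equation}\label{eqHeight}
\dim_{\FF_q}O_H/\mathfrak b<[H:K]\Big(\frac{s-1}{q-1}+c\Big)N.
\end{equation}

Now suppose that $n=q^d-N\geq 0$ and $b_n\equiv 0\pmod{\PP}$. Let $\Gamma_0\subset\Gamma$ be the stabilizer of the isomorphism class of $\phi$; it has order $[H:K]/h$. For $\sigma\in\Gamma_0$ we have $\sigma\phi=x\phi x^{-1}$, and the leading coefficients show that $x$ is a root of unity. So $\sigma b_n=x^{-n}b_n$, and $b_n$ vanishes modulo every $\Gamma_0$-conjugate of $\PP$.

These conjugates are prime to $\mathfrak f_N$, so they divide $\mathfrak b$ by Proposition \ref{PropCongruence}. Since $\PP$ is unramified, their product has codimension at least $d\,\#\Gamma_0$ in $O_H$. By \eqref{eqHeight}, we get $d<h(\frac{s-1}{q-1}+c)N$.
\end{proof}

\begin{proposition}\label{PropDensity}
The set of $N$ with $\beta_N=0$ has density zero.
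\end{proposition}
\begin{proof}
Let $n>0$ be a multiple of $q-1$. Some conjugate of $\phi$ has a period lattice of the form $\xi A$. The corresponding conjugate of $b_n$ is $-\xi^{-n}\sum_{a\in A\setminus\{0\}}a^{-n}$, and the sum is congruent to $-1$ modulo $\infty$. Hence $b_n\neq 0$.

Fix a non-constant $\theta\in A$ and put $[j]=\theta^{q^j}-\theta$. By \eqref{eqExp} and induction, $\gamma_i\prod_{j=1}^i[j]^{q^{i-j}}\in O_H$. Now $b_n$ is an $\FF_p$-linear combination of monomials $\prod\gamma_i^{t_i}$ with $\sum t_i(q^i-1)=n$. Since $q^{i-j}(q^j-1)\leq q^i-1$ for $j\leq i$, we get:
$$b_n^*:=b_n\prod_{j\geq 1}[j]^{\lfloor n/(q^j-1)\rfloor}\in O_H.$$
Each series $z/\exp_{\sigma\phi}(z)$ converges near $0$, so $\deg\sigma b_n\leq O(n)$. Hence there is $C\geq 1$ such that $\dim_{\FF_q}O_H/b_n^*O_H\leq Cn\log_q(n+1)$.

Let $e$ be large, so that the primes of $A$ of degree $e$ have total degree at least $q^e/2$. Let $n$ be a multiple of $q-1$ with $0\leq n<q^e/(2Ce)$. By the last estimate, $b_n\not\equiv 0\pmod{\PP}$ for some $\PP$ with $d(\PP)=e$. By Corollary \ref{CorollaryZero}, $\beta_N\neq 0$ whenever $1-N\equiv n\pmod{q^e-1}$.

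These conditions cover a proportion at least $1/(2Ce)$ of the classes of $\frac{N-1}{q-1}$ modulo $\frac{q^e-1}{q-1}$. As $e$ runs through the prime numbers, these moduli are pairwise coprime. So the upper density of our set is at most $\prod_e(1-\frac1{2Ce})$, taken over the large prime numbers $e$. This product is zero.
\end{proof}

Corollary \ref{CorollaryZero} and Propositions \ref{PropBound} and \ref{PropDensity} prove the alternative in Theorem \ref{TheoremMain}, as well as assertions 1) and 3).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{TheoremMain}: the infinite place}\label{SectionInfinity}

\subsection{A consequence of the theorem of Sheats}
For $n,R\geq 1$, let $U_R(n)$ be the set of carry-free decompositions $n=v_0+\cdots+v_R$ in which $v_0,\ldots,v_{R-1}$ are positive multiples of $q-1$. The \emph{weight} of $(v_k)$ is $\sum kv_k$. We need three known facts, which are collected in \cite{ANT}, \S 5.1.
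\begin{itemize}
\item[(S1)] If $\ell_q(p^in)\geq R(q-1)$ for $0\leq i<f$, then $U_R(n)\neq\emptyset$ (\cite{BOC}, Theorem 1.2).
\item[(S2)] If $U_R(n)\neq\emptyset$, it has a unique element of maximal weight. No element of $U_R(n)$ has a larger last entry than this one (\cite{SHE}, Lemma 1.3).
\item[(S3)] If $U_{R+1}(n)\neq\emptyset$, the maximal weight on $U_R(n)$ exceeds $(R-1)n$ (\cite{SHE}, Proposition 4.6; \cite{ANT}, Proposition 5.1).
\end{itemize}
A closely related uniqueness statement, for families of paths, is proved in \cite{LH}, Theorem 4.2. We deduce the form we need from these three facts.

\begin{proposition}\label{PropUnique}
The function $\sum jN_j$ attains its maximum on $\mathcal C(N)$ at exactly one point.
\end{proposition}
\begin{proof}
For $0\leq i<f$, write $\ell_q(p^iN)=p^i+(q-1)R_i$, where $R_i\geq 0$ is an integer. Choose $0\leq\mu<f$ such that $\ell_q(p^\mu N)$ is minimal, and put $R=R_\mu$, $N'=p^\mu N$. Then $R_i\geq R$ for all $i$, and $R_i\geq R+1$ for $i<\mu$.

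\smallskip\noindent{\sl Step 1: regrouping the digits.}
Given $(N_j)\in\mathcal C(N)$, write $p^\mu N_j=\sum_en_{j,e}q^e$ in base $q$, and set $u_k=\sum_en_{e+k,e}q^e$. Then $N'=\sum u_k$ is carry-free, and
\begin{equation}\label{eqKraft}
\sum_k\ell_q(u_k)q^{-k}=p^\mu.
\end{equation}
Since $p^\mu<q$, we have $u_k=0$ for $k<0$. This identifies $\mathcal C(N)$ with the set $\mathcal U$ of carry-free decompositions $N'=\sum_{k\geq 0}u_k$ satisfying \eqref{eqKraft}. Indeed, the inverse regrouping cannot produce a term $N_0\neq 0$, since $\sum N_jq^{-j}=1$ would then force $N=1$. The difference $p^\mu\sum jN_j-\sum ku_k$ depends only on $N$. So we must show that $\mathcal U$ has a unique element of maximal weight.

Let $(u_k)\in\mathcal U$, and let $k_0$ be the last index with $u_{k_0}\neq 0$. For $k\geq 0$, the number $\nu_k=\sum_{l>k}\ell_q(u_l)q^{k-l}$ is an integer by \eqref{eqKraft}. It is positive exactly for $k<k_0$, and
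$$\sum_{k\geq 0}\nu_k=\frac{\ell_q(N')-p^\mu}{q-1}=R.$$
Hence $k_0\leq R$. If $R=0$, then $\mathcal U$ has exactly one element. Assume that $R\geq 1$. Then $k_0=R$ if and only if $\nu_0=\cdots=\nu_{R-1}=1$, that is:
\begin{equation}\label{eqShape}
(\ell_q(u_0),\ldots,\ell_q(u_R))=(p^\mu-1,q-1,\ldots,q-1,q).
\end{equation}
All other elements of $\mathcal U$ have weight at most $(R-1)N'$.

\smallskip\noindent{\sl Step 2: adding a units digit.}
Put $n=qN'+q-p^\mu$. The map
\begin{equation}\label{eqEmbed}
(u_k)\mapsto(qu_0+q-p^\mu,\,qu_1,\ldots,qu_R)
\end{equation}
sends the elements satisfying \eqref{eqShape} injectively into $U_R(n)$, and multiplies weights by $q$. For $0\leq i<f$, we compute:
$$\ell_q(p^in)=\begin{cases}p^i+(q-1)(R_{\mu+i}+1)&\text{if }\mu+i<f,\\ p^i+(q-1)R_{\mu+i-f}&\text{if }\mu+i\geq f.\end{cases}$$
By (S1), $U_{R+1}(n)\neq\emptyset$. Let $(v_k)$ be the unique element of maximal weight in $U_R(n)$. By (S3), its weight exceeds $q(R-1)N'$. It is therefore enough to prove that $(v_k)$ lies in the image of \eqref{eqEmbed}.

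\smallskip\noindent{\sl Step 3: the digit sums of the $v_k$.}
We have $\ell_q(n)=(q-1)R+q$. Take an element of $U_{R+1}(n)$ with non-zero last entry. For $q>2$ any element will do, and for $q=2$ we put one binary digit in each entry. Merging any one of its other entries into the last entry gives an element of $U_R(n)$.

So, if $q^e$ occurs in the base $p$ expansion of $n$, some element of $U_R(n)$ has last entry $>q^e$. By (S2), $v_R$ is neither zero nor a power of $q$. Since $\ell_q(v_R)\equiv 1\pmod{q-1}$, we get $\ell_q(v_R)\geq q$. Comparing with $\ell_q(n)$, we find $\ell_q(v_R)=q$, and $\ell_q(v_k)=q-1$ for $k<R$.

\smallskip\noindent{\sl Step 4: the units digits of the $v_k$.}
Let $\varepsilon_k$ be the units digit of $v_k$ in base $q$. The sum $\sum\varepsilon_k=q-p^\mu$ is carry-free. Hence so is the sum
$$\ell_q(v_0-\varepsilon_0)=(p^\mu-1)+\varepsilon_1+\cdots+\varepsilon_R.$$
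A family of powers of $p$ whose total is a carry-free sum $x+y$ has a subfamily with total $x$; to see this, merge $p$ equal powers as long as possible. Suppose that $\varepsilon_k\neq 0$ for some $k\geq 1$. We apply this remark to the base $p$ expansions of the base $q$ digits of $v_0-\varepsilon_0$. It gives a carry-free decomposition $v_0=v'+v''$ with $q\mid v'$ and $\ell_q(v')=\varepsilon_k$.

Replace $v_0$ by $v''+\varepsilon_k$, and $v_k$ by $v_k-\varepsilon_k+v'$. The result lies in $U_R(n)$, and its weight is larger by $k(v'-\varepsilon_k)>0$. This is a contradiction. So $\varepsilon_0=q-p^\mu$, and $(v_k)$ lies in the image of \eqref{eqEmbed}.
\end{proof}

\subsection{The choice of a lattice}
In the rest of this section $d_\infty=1$. Let $I$ be a fractional ideal of $A$, and let $t_0<t_1<\cdots$ be the degrees of its non-zero elements. We say that $I$ is \emph{good} if
$$t_1-t_0\not\equiv 0\pmod p,\qquad t_{i+1}=t_i+1\ \text{ for all }i\geq 1.$$
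For $q\geq 4$ and $g\geq 2$, the next Lemma follows from the existence of a non-special divisor of degree $g-1$, due to S. Ballet and D. Le Brigand (\cite{BL}). We use a variant of their counting argument.

\begin{lemma}\label{LemmaGood}
If $q\geq 3$ and $(q,g,h)\neq(4,1,1)$, then $A$ has a good fractional ideal.
\end{lemma}
\begin{proof}
Let $D$ run through representatives of the $h$ divisor classes of degree $g-1$. The union of the Riemann-Roch spaces $\mathcal L(D+n\infty)$, $n\in\mathbb Z$, is a fractional ideal $I_D$. Let $n_0<n_1<\cdots$ be the integers $n$ such that $\mathcal L(D+n\infty)\neq\mathcal L(D+(n-1)\infty)$. Up to a translation, these are the $t_i$ attached to $I_D$.

Put $\nu_i=i+1-n_i$. This sequence is non-increasing, and it is eventually zero by the Riemann-Roch theorem. The ideal $I_D$ is good if $\nu=0$. It is also good if $\nu=(1,0,0,\ldots)$ and $p$ is odd.

The class of $D+n\infty$ contains $q^i$ effective divisors prime to $\infty$ if $n=n_i$, and none for the other values of $n$. Let $L(T)$ be the numerator of the zeta function of $K$. We get $L(T)/(1-qT)=\sum_D\sum_iq^iT^{g+i-\nu_i}$, that is:
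\begin{equation}\label{eqZeta}
T^{-g}L(T)=h-(qT-1)\sum_D\sum_{i\geq 0}(qT)^i(T^{-\nu_i}-1).
\end{equation}
By Weil's theorem, $L$ has no zero in $[0,q^{-1/2})$. Since $L(0)=1$, we have $L(q^{-1/2})\geq 0$. Hence:
$$\sum_Dw(D)\leq h,\qquad\text{where }\ w(D)=(\sqrt q-1)\sum_{i\geq 0}q^{i/2}(q^{\nu_i/2}-1).$$

If $\nu=(1,0,\ldots)$, then $w(D)=(\sqrt q-1)^2$. For any other non-zero $\nu$, we have $w(D)\geq(\sqrt q-1)(q-1)>1$. So some $D$ has $\nu=0$ or $\nu=(1,0,\ldots)$, which settles the case of odd $q$.

Let $q\geq 4$ be even, and suppose that $\nu\neq 0$ for all $D$. Then $q=4$, and $\nu=(1,0,\ldots)$ for all $D$. Now \eqref{eqZeta} reads $T^{-g}L(T)=h(T^{-1}-4+4T)$, so $g=h=1$.
\end{proof}

\subsection{The degrees of the $m_j$}

\begin{proposition}\label{PropDegrees}
Suppose that $\phi$ has period lattice $\xi I$, with $I$ good. Then there are constants $c_1,c_2$ such that:
$$\forall j\geq 1,\qquad\deg m_j=j+c_1+c_2q^{-j}.$$
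\end{proposition}
\begin{proof}
Fix $j$, and take $a\in A$ of large degree $n>j$. Let $\exp_I$ be the exponential of the lattice $I$. Then $\ker\phi_a=\xi W$, where $W=\exp_I(a^{-1}I)\subset K_\infty$. The residue field of $K_\infty$ is $\FF_q$. So $\ker\phi_a$ has an $\FF_q$-basis $\lambda_0,\ldots,\lambda_{n-1}$ with strictly increasing degrees. Since $\exp_I$ maps a small disc around $0$ isometrically onto itself, we have for $n$ large:
$$\deg\lambda_i=\deg\xi+t_i-n,\qquad 0\leq i\leq j.$$

On $\ker\phi_a$, write the $\FF_q$-linear map $\lambda\mapsto(\partial\lambda)^{q^j}$ as $\sum_{k<n}x_k\lambda^{q^k}$. For $0<k<n$, the sum of $\lambda^{q^k-1}$ over $\ker\phi_a$ is zero. So \eqref{eqTorsion} gives $\beta_{q^j}=a^{q^j-1}x_0$. We have $G_{q^j}=X_j^{q^j}$, and Cramer's rule yields:
$$m_j^{q^j}=a^{q^j-1}\,\frac{\det\big((\partial\lambda_i)^{q^j},\lambda_i^q,\ldots,\lambda_i^{q^{n-1}}\big)_{0\leq i<n}}{\det\big(\lambda_i,\lambda_i^q,\ldots,\lambda_i^{q^{n-1}}\big)_{0\leq i<n}}.$$
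The denominator has degree $\sum q^i\deg\lambda_i$, because its diagonal term dominates.

Let $\pi\in K$ be a uniformizer at $\infty$, and write $\partial=y\pi\frac{d}{d\pi}$ with $y\in K^\times$. This formula extends $\partial$ to $K_\infty$, in agreement with its extension to the separable closure of $K$. For $x\in K_\infty^\times$ we have $\deg(\partial x/x)\leq\deg y$, with equality if $p\nmid\deg x$.

We expand the numerator along the two columns $(\partial\lambda_i)^{q^j}$ and $\lambda_i^{q^j}$. The $2\times 2$ minors are $\pm(\lambda_i\lambda_k\,\partial x/x)^{q^j}$, where $x=\lambda_k/\lambda_i\in K_\infty$. Expanding also the complementary minors, we obtain one term for each rearrangement $(w_i)$ of the sequence
$$(q,\ldots,q^{j-1},q^j,q^j,q^{j+1},\ldots,q^{n-1}).$$
This term has degree at most $q^j\deg y+\sum w_i\deg\lambda_i$. The bound is largest for the non-decreasing arrangement, and only for it. For that arrangement it is attained, since $p\nmid t_j-t_{j-1}$. Therefore:
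$$q^j\deg m_j=q^j\deg y+(q^j-1)\deg\xi+\sum_{i=0}^{j-1}(q^{i+1}-q^i)t_i.$$
Finally, $t_i-i$ is constant for $i\geq 1$, and $\sum_{i<j}i(q^{i+1}-q^i)=(j-1)q^j-\frac{q^j-q}{q-1}$. The Proposition follows.
\end{proof}

\begin{proof}[Proof of assertion 2) of Theorem \ref{TheoremMain}]
By \cite{LMQ}, the ring displayed in the Theorem is the only one with $d_\infty=1$ and $(q,g,h)=(4,1,1)$. It is treated in Section \ref{SectionExamples}. In all other cases Lemma \ref{LemmaGood} provides a good ideal $I$. Replacing $\phi$ by a conjugate, we may assume that its lattice is $\xi I$. By Proposition \ref{PropDegrees}, for $(N_j)\in\mathcal C(N)$:
$$\deg\prod_jm_j^{N_j}=\sum_jjN_j+c_1N+c_2.$$
By \eqref{eqG2} and Proposition \ref{PropUnique}, exactly one term of $\beta_N=G_N(M_\phi)$ has maximal degree. So $\beta_N\neq 0$, and Proposition \ref{PropBound} applies.
\end{proof}

\begin{remark}
The assumption $q\geq 3$ was used only in Lemma \ref{LemmaGood}. So (a) also holds for all $N$ if $q=2$, $d_\infty=1$ and $K$ has a non-special divisor of degree $g-1$.
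\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{TheoremCarlitz}}

In this section $A=\FF_q[\theta]$, $\phi_\theta=\theta+\tau$ and $\partial=d/d\theta$. We assume that $s=\ell_q(N)=q+r(q-1)$ with $r\geq 0$.

\subsection{The upper bound}
The equation $M_\phi\phi_\theta-\theta M_\phi=1$ gives $m_j=\prod_{i=1}^{j-1}(\theta-\theta^{q^{-i}})$, of degree $j-1$. By \cite{ANT}, Proposition 2.5, the polynomial $B_N\in\FF_p[t,\theta]$ satisfies, for $q^d>N$:
$$(-1)^r\,\Pi(N)\,B_N(\theta,\theta^{q^d})=b_{q^d-N}\prod_{i=1}^s\ \prod_{0\leq n<d,\ n\neq e_i}(\theta^{q^{e_i}}-\theta^{q^n}).$$
Modulo a monic prime $P$ of degree $d$, the double product is $(P')^N$. Comparing with Proposition \ref{PropCongruence} for infinitely many $P$, we get:
$$\beta_N=(-1)^r\,\Pi(N)\,B_N(\theta,\theta).$$

Since $\deg\Pi(N)=\sum e_iq^{e_i}$, \eqref{eqG1} and \eqref{eqDepth} give $\Lambda\leq rN$. At a prime of degree one, $\Pi(N)$ has order $\frac{N-s}{q-1}$, and $\beta_N$ has order $\frac{N-q}{q-1}$ by Proposition \ref{PropCongruence}. So $B_N(\theta,\theta)$ has order $r$ there.

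Fix $d$ with $q^d>N$; then $d\geq 2$. Let $Z\subset\overline{\FF}_q\setminus\FF_q$ be the set of roots of the primes of degree $d$ which divide $b_{q^d-N}$. These are roots of $B_N(\theta,\theta)$. As in \cite{LH}, we obtain:
$$\#Z\leq\Lambda-qr.$$

We have $1/\gamma_i=\prod_{k<i}(\theta^{q^i}-\theta^{q^k})$. Hence $b_n\in\FF_p(\theta)$. Moreover, a substitution $\theta\mapsto\alpha\theta+\alpha'$, with $\alpha\in\FF_q^\times$ and $\alpha'\in\FF_q$, multiplies $\gamma_i$ by $\alpha^{-i}=\alpha^{-(q^i-1)/(q-1)}$. For $q-1\mid n$, it therefore multiplies $b_n$ by $\alpha^{-n/(q-1)}$. So $Z$ is stable under $\zeta\mapsto\zeta^p$ and under the affine group of $\FF_q$. This group acts freely on $\overline{\FF}_q\setminus\FF_q$, and its orbits are the fibres of $\zeta\mapsto(\zeta^q-\zeta)^{q-1}$.

Let $\zeta\in Z$. Put $y=\zeta^q-\zeta$, $z=y^{q-1}$ and $m=[\FF_p(z):\FF_p]$. Then $Z$ contains $m$ orbits, so
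$$m\,q(q-1)\leq\Lambda-qr.$$
Put $t=\gcd(m,f)$ and $E=\FF_q(z)$, so that $[E:\FF_q]=m/t$. The Frobenius of $E$ fixes $z$. Hence $\zeta^{\#E}=\alpha\zeta+\alpha'$ for some affine map, whose order is $[E(\zeta):E]$. Furthermore:
$$\alpha=y^{\#E-1}=z^{(\#E-1)/(q-1)}\in\FF_q\cap\FF_p(z)=\FF_{p^t}.$$
The order of the affine map is at most $p$ if $\alpha=1$, and is the order of $\alpha$ otherwise. Since $(p^t-1)/t$ increases with $t$, we get
$$d\leq\frac mt\max\{p,p^t-1\}\leq m\max\Big\{p,\frac{q-1}f\Big\}.$$
This proves the inequality of Theorem \ref{TheoremCarlitz}. It shows that $Z$ is empty if $r=0$, and that $d<rN/(q-1)$ if $Z$ is not empty.

\subsection{The case of equality}
Let $q=p$ and $N=1+(p-1)p+(p-1)p^2$, so that $r=1$. Let $e_p$ be the elementary symmetric polynomial of degree $p$ in $2p-1$ variables. By \cite{ANT}, Lemma 2.7, $B_N(\theta,\theta)=\theta-e_p$, where $e_p$ is evaluated at $\theta$, at $p-1$ copies of $\theta^p$ and at $p-1$ copies of $\theta^{p^2}$.

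By the theorem of Lucas, $e_p(\theta+x_1,\ldots,\theta+x_{2p-1})=\theta^p+e_p(x_1,\ldots,x_{2p-1})$. Put $y=\theta^p-\theta$ and $z=y^{p-1}$, so that $\theta^{p^2}-\theta=y(1+z)$. Since $\binom{p-1}{i}\equiv(-1)^i\pmod p$, we get:
$$-B_N(\theta,\theta)=y-y^p\sum_{i=1}^{p-1}(1+z)^i=y\,(1+z-z^p).$$
Thus $\Lambda-p=p^2(p-1)$, and the bound of Theorem \ref{TheoremCarlitz} equals $p^2$.

Now specialize $\theta$ to a root $\zeta\in\overline{\FF}_p$ of $1+z-z^p$. Then $z^p=z+1$, so $z$ has degree $p$ over $\FF_p$. We have $y^{p^i}=y\,z(z+1)\cdots(z+i-1)$. In particular $y^{p^p}=y(z^p-z)=y$, so $y\in\FF_{p^p}$. Moreover:
$$\zeta^{p^p}-\zeta=\sum_{i=0}^{p-1}y^{p^i}=y\sum_{i=0}^{p-1}z(z+1)\cdots(z+i-1).$$
This is the trace of $y$, so it lies in $\FF_p$. It is non-zero, because the last sum is a monic polynomial of degree $p-1$ in $z$. Hence $\zeta$ has degree $p^2$ over $\FF_p$. Its minimal polynomial $P$ divides $\beta_N$, and $p^{p^2}>N$. By Proposition \ref{PropCongruence}, $P$ divides $BC_{p^{p^2}-N}$. This completes the proof of Theorem \ref{TheoremCarlitz}.

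For $p=2$ we recover the congruence $BC_9\equiv 0\pmod{\theta^4+\theta+1}$ from the tables of \cite{TAE}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}\label{SectionExamples}

Let $A=\FF_4[x,y]/(y^2+y+x^3+\alpha)$. Changing the sign function conjugates $\phi$ by a root of unity, so we may assume that $x$ and $y$ have sign $1$. The Hayes module is then given by (see \cite{HAY1}, \S 11):
\begin{align*}
\phi_x&=x+(x^8+x^2)\tau+\tau^2,\\
\phi_y&=y+(x^{10}+x)\tau+(x^{32}+x^8+x^2)\tau^2+\tau^3.
\end{align*}
One can check directly that these operators commute, using $y^4+y=x^6+x^3+1$.

Take $\partial=d/dx$. The middle coefficient of $\phi_x$ is a square, so $\partial\phi_x=1$. The coefficient of $\tau$ in the equation $M_\phi\phi_x-xM_\phi=1$ gives $m_1=0$. By \eqref{eqG1}, $G_4=X_1^4$, and $G_N=\prod_{i=1}^4X_{e_i+1}^{4^{e_i}}$ if $\ell_4(N)=4$. Hence $\beta_N=0$ for $N=4$, and for every $N$ such that $\ell_4(N)=4$ and $4\nmid N$. By Corollary \ref{CorollaryZero}, for all these $N$:
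$$b_{4^d-N}\equiv 0\pmod P\quad\text{for every prime $P$ of degree $d$ with }4^d\geq N.$$
This completes the proof of Theorem \ref{TheoremMain}.

The same phenomenon occurs for the genus $2$ ring $\FF_2[x,y]/(y^2+y+x^5+x^3+1)$. Here $\phi_x=x+(x^2+x)^2\tau+\tau^2$ (\cite{HAY1}, \S 11), so again $m_1=0$. Therefore (b) holds for $N=2$ and for all $N=1+2^e$ with $e\geq 1$.

\end{document}
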